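\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title[Gaussian estimates without smallness at infinity]{Gaussian heat kernel estimates on forms without smallness at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a doubling manifold with a Gaussian upper heat kernel bound, Coulhon, Devyver and Sikora characterised the Gaussian bound on forms when the negative part of the curvature has Green potential less than one at infinity. We show that a bounded potential is enough, whatever its size: the Gaussian bound on forms is then equivalent to strong subcriticality. The potential is defined by means of the volume, and is comparable to the Green potential under the Poincar\'e inequalities. The proof rests on a pointwise estimate valid for every strongly subcritical operator. We also obtain a characterisation on parabolic manifolds, and answer in the negative a question of the same authors on quadratic volume growth.
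\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection{Preliminaries}

The passage from heat kernel bounds on functions to large time bounds on forms, in the presence of negative curvature, was studied by Coulhon and Zhang \cite{CZ} under a global smallness condition, and by Devyver \cite{D1} under a Sobolev inequality and an integrability condition. Coulhon, Devyver and Sikora \cite{CDS} then treated doubling manifolds whose negative curvature is small at infinity. The same smallness condition underlies the later work \cite{D3}. Magniez and Ouhabaz \cite{MO} do without it, at the price of a power of time in the estimate. In this article we remove the smallness and keep the full Gaussian bound. We begin with the setting, which is that of \cite{CDS}.

Throughout, $M$ is a complete, connected, non-compact Riemannian manifold, $\mu$ is a measure with smooth positive density, and $x_0\in M$ is fixed. We write $\Delta\geq0$ for the weighted Laplacian, $p_t$ for its heat kernel, and $V(x,r)=\mu(B(x,r))$. Integrals are taken with respect to $\mu$, and $\fint$ denotes an average. The two basic assumptions are doubling, that is, for some $\nu\geq1$,
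\begin{equation}\label{VD}\tag{$V\!D$}
V(x,r)\lesssim (r/s)^{\nu}\,V(x,s),\qquad x\in M,\ r\geq s>0,
\end{equation}
and the Gaussian upper estimate
\begin{equation}\label{UE}\tag{$U\!E$}
p_t(x,y)\lesssim\frac1{V(x,\sqrt t)}\exp\Big(-\frac{d^2(x,y)}{Ct}\Big),\qquad x,y\in M,\ t>0.
\end{equation}
The corresponding two-sided estimate is denoted by $(LY)$. It is equivalent to \eqref{VD} together with the scale-invariant $L^2$ Poincar\'e inequalities $(P)$; see \cite{SC}.

Let $E\to M$ be a Riemannian vector bundle of finite rank with a metric connection $\nabla$. We consider generalised Schr\"odinger operators
$$\LL=\nabla^*\nabla+\RR,\qquad \RR=\RR_+-\RR_-,$$
where $\RR$ is an $L^\infty_{loc}$ field of symmetric endomorphisms, and we set
$$W(x)=\|\RR_-(x)\|.$$
As in \cite{CDS}, the form $Q(\omega)=\|\nabla\omega\|_2^2+\langle\RR\omega,\omega\rangle$ is always assumed non-negative on $C_0^\infty(E)$, and $\LL$ is the Friedrichs extension. The main examples are the weighted Hodge Laplacians $dd^*_\mu+d_\mu^*d$. On $1$-forms, if $\mu$ has density $e^f$, then $\RR=\Ric_\mu=\Ric-\mathrm{Hess}\,f$. The estimate under study is
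\begin{equation}\label{UEL}\tag{$U\!E_{\LL}$}
\|p^{\LL}_t(x,y)\|\lesssim\frac1{V(x,\sqrt t)}\exp\Big(-\frac{d^2(x,y)}{Ct}\Big),\qquad x,y\in M,\ t>0,
\end{equation}
where $p^\LL_t$ is the kernel of $e^{-t\LL}$. For the Hodge Laplacian on $1$-forms it is written $(\vec{U\!E})$.

One calls $\LL$ \emph{strongly subcritical} if, for some $\eta\in(0,1)$,
\begin{equation}\label{SP}
\langle\RR_-\omega,\omega\rangle\leq(1-\eta)\big(\|\nabla\omega\|_2^2+\langle\RR_+\omega,\omega\rangle\big),\qquad\omega\in C_0^\infty(E).
\end{equation}
This property is equivalent to $\langle\RR_-\omega,\omega\rangle\lesssim Q(\omega)$, and \eqref{SP} implies
\begin{equation}\label{SP2}
\|\nabla\omega\|_2^2+\langle\RR_-\omega,\omega\rangle\leq 2\eta^{-1}Q(\omega).
\end{equation}
We say that $\LL$ is \emph{strongly subcritical at infinity} if \eqref{SP} holds for the sections supported outside some compact set. Distributional solutions of $\LL u=0$ lie in $W^{2,p}_{loc}$ for all $p<\infty$, hence are $C^1$. We denote by $\Ker_{L^p}(\LL)$ the space of global solutions in $L^p$, and by $\Ker_0(\LL)$ the space of those which tend to zero at infinity.

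Under \eqref{VD} and \eqref{UE}, $M$ is non-parabolic if and only if the condition
\begin{equation}\label{Vp}\tag{$V^p$}
\int_1^\infty\frac{s\,ds}{V(x_0,s)^{1-1/p}}<\infty
\end{equation}
holds for $p=\infty$ \cite{G2}. In that case, let $G$ be the Green function of $\Delta$, and let
$$\Gamma(x,y)=\int_{d(x,y)}^\infty\frac{s\,ds}{V(x,s)}.$$
We use the same letters for the associated integral operators. Integration in time gives $G\lesssim\Gamma$, and $G\simeq\Gamma$ under $(LY)$. A function $U\geq0$ is \emph{Green bounded} if $\|GU\|_\infty<\infty$.

The smallness condition of \cite{CDS} is
\begin{equation}\label{K}\tag{$K$}
\|G(\one_{M\setminus K_0}W)\|_\infty<1\quad\text{for some compact set }K_0.
\end{equation}
Their main result \cite[Theorem 1.1]{CDS} assumes \eqref{VD}, \eqref{UE}, \eqref{K}, and $V(x_0,r)\gtrsim r^\kappa$ for $r\geq1$ with $\kappa>2$. It states that \eqref{UEL}, strong subcriticality, and $\Ker_{L^p}(\LL)=\{0\}$ are equivalent, for any $p\in(\frac\kappa{\kappa-2},\infty)$.

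\subsection{Our results}

We replace \eqref{K} by the following condition: there are non-negative $W_1,W_2\in L^\infty_{loc}$ such that
\begin{equation}\label{Ks}\tag{$K^*$}
W\leq W_1+W_2,\qquad \|GW_1\|_\infty<1,\qquad\|\Gamma W_2\|_\infty<\infty.
\end{equation}
The term $W_2$ need not be small, even near infinity. The term $W_1$ is there so that \eqref{K} implies \eqref{Ks} also when $G\not\simeq\Gamma$: take $W_2=\one_{K_0}W$ and use \eqref{loc} below. Under $(LY)$, condition \eqref{Ks} just says that $W$ is Green bounded.

\begin{Thm}\label{main}
Let $M$ be non-parabolic and satisfy \eqref{VD} and \eqref{UE}. Let $\LL$ be a non-negative generalised Schr\"odinger operator satisfying \eqref{Ks}. The following are equivalent:
\begin{enumerate}
\item[i)] \eqref{UEL} holds.
\item[ii)] $\LL$ is strongly subcritical.
\item[iii)] $\|\nabla\omega\|_2^2\lesssim Q(\omega)$ for $\omega\in C_0^\infty(E)$.
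\item[iv)] $\LL$ is strongly subcritical at infinity and $\Ker_0(\LL)=\{0\}$.
\end{enumerate}
If \eqref{Vp} holds for some $p\in(1,\infty)$, then $\Ker_0(\LL)$ may be replaced by $\Ker_{L^p}(\LL)$ in {\rm iv)}.
\end{Thm}

\begin{Rem}
Under \eqref{K}, strong subcriticality at infinity is automatic, by \eqref{form} below. Moreover $V(x_0,r)\gtrsim r^\kappa$ gives \eqref{Vp} for $p>\frac\kappa{\kappa-2}$. Thus Theorem \ref{main} contains \cite[Theorem 1.1]{CDS}. It also contains \cite[Remark 1.5]{CDS}, where ii)$\Rightarrow$i) is obtained under \eqref{K} on non-parabolic manifolds.

The extension is strict already for $1$-forms. Proposition \ref{ex1} gives an example covered by Theorem \ref{main} in which $\Delta-W$ has negative spectrum outside every compact set, so that domination by this scalar operator is of no use. Under \eqref{Ks}, the first half of iv) cannot be omitted (Proposition \ref{ex2}).
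\end{Rem}

\begin{Rem}
Under $(LY)$, the size condition is the best possible when $\RR_+$ is ignored: for $\LL=\Delta-W$ on functions, \eqref{UEL} forces $W$ to be Green bounded. Indeed, Duhamel's formula and stochastic completeness give $e^{-t\LL}1\geq1+\int_0^te^{-s\Delta}W\,ds$, and the left-hand side is bounded under \eqref{UEL}.
\end{Rem}

For the Hodge Laplacian in any degree, iii) is the Gaffney inequality
\begin{equation}\label{Ga}
\|\nabla\omega\|_2^2\lesssim\|d\omega\|_2^2+\|d_\mu^*\omega\|_2^2 .
\end{equation}
In degree one we obtain the following.

\begin{Cor}\label{hodge}
Let $M$ be non-parabolic and satisfy \eqref{VD} and \eqref{UE}, and assume that $\|(\Ric_\mu)_-\|$ is Green bounded. Then $(\vec{U\!E})$ holds if and only if $(P)$ holds and \eqref{Ga} holds for compactly supported $1$-forms. Under \eqref{Ks}, the inequality \eqref{Ga} alone implies $(\vec{U\!E})$, $(P)$, and the boundedness of $d\Delta^{-1/2}$ on $L^p$ for all $p\in(1,\infty)$.
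\end{Cor}

Theorem \ref{main} comes from an estimate which requires neither non-parabolicity nor any size condition on $W$. Set
$$k(x,r)=\int_0^r\Big(\fint_{B(x,s)}W\Big)\,s\,ds,$$
so that $k(x,\infty)=\Gamma W(x)$.

\begin{Thm}\label{point}
Let $M$ satisfy \eqref{VD} and \eqref{UE}, and let $\LL$ be strongly subcritical. Then, for all $t>0$ and $x,y\in M$,
$$\|p_t^\LL(x,y)\|\leq\frac{C\,e^{Ck(x,\sqrt t)+Ck(y,\sqrt t)}}{V(x,\sqrt t)}\exp\Big(-\frac{d^2(x,y)}{Ct}\Big),$$
where $C$ depends only on $\eta$ and on the constants in \eqref{VD} and \eqref{UE}.
\end{Thm}

\begin{Rem}
The closest result of this shape is due to Frazier, Nazarov and Verbitsky \cite{FNV}. They give two-sided exponential bounds for Neumann series of positive quasi-metric kernels, and hence for Green functions of scalar operators $\Delta-W$. Theorem \ref{point} is a counterpart of their upper bound for heat kernels on bundles, where there is no positivity. For scalar Gaussian estimates under Green-tightness or smallness at infinity, see \cite{T,D2,KKK}.

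On bundles, the estimate of \cite{MO} for strongly subcritical operators loses a power of $1+t$. If for instance $V(x,r)\simeq r^n$ with $n>2$, and $W\lesssim \varrho^{-2}/\log\varrho$ with $\varrho=2+d(x_0,\cdot)$, then Theorem \ref{point} loses only a power of $\log(2+t)$.
\end{Rem}

We turn to parabolic manifolds, where \eqref{K} and \eqref{Ks} have no meaning. A condition on $\RR_-$ for this case is asked for in \cite{CDS}, where \eqref{UEL} is derived from strong subcriticality when $\nu<2$. We use the following one: there is a smooth function $h\simeq1$ such that
\begin{equation}\label{Kh}\tag{$K_h$}
\Delta h\geq Wh\quad\text{outside a compact set.}
\end{equation}
It holds if $\RR_-$ has compact support. On $\R^2$ it holds if $W\lesssim|x|^{-2}(\log|x|)^{-2-\varepsilon}$ near infinity, as one sees by taking $h=2-(\log|x|)^{-\varepsilon/2}$ there.

\begin{Thm}\label{para}
Let $M$ be parabolic and satisfy \eqref{VD} and \eqref{UE}. Let $\LL$ be non-negative and satisfy \eqref{Kh}.
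\begin{enumerate}
\item[i)] If $\LL$ is strongly subcritical, then \eqref{UEL} holds.
\item[ii)] If $M$ satisfies $(LY)$, then \eqref{UEL} holds if and only if $\Ker_0(\LL)=\{0\}$.
\end{enumerate}
\end{Thm}

For scalar operators with decaying potentials, two-sided bounds on a class of parabolic manifolds satisfying $(LY)$ are proved in \cite{GS}.

\begin{Rem}\label{question}
It is asked in \cite[Remark 1.11]{CDS} whether strong subcriticality and $\Ker_{L^p}(\LL)=\{0\}$, $2<p<\infty$, imply \eqref{UEL} when the volume growth is quadratic. The answer is no, even for scalar operators on $\R^2$ with a potential tending to zero (Proposition \ref{ex3}). In particular \eqref{Kh} cannot be dropped from Theorem \ref{para}, i).
\end{Rem}

\subsection{Strategy for the proof of the main result}

Besides Kato's inequality and semigroup domination (see \cite[Appendix]{CDS}), we use the following known facts. They hold under \eqref{VD} and \eqref{UE}.

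\begin{enumerate}
\item[(F1)] If $h\simeq1$ is smooth, then $(M,h^2\mu)$ satisfies \eqref{VD} and \eqref{UE}. It satisfies $(LY)$ if $(M,\mu)$ does. This follows from the characterisations by Faber--Krahn and Poincar\'e inequalities \cite{G1,SC}.
\item[(F2)] If $v\geq0$ is locally Lipschitz and $\Delta v\leq0$ weakly in a ball $B$, then $\sup_{\frac12B}v\lesssim\fint_Bv$ \cite{LW,SC}.
\item[(F3)] The operator $\cos(\tau\sqrt\LL)$ enlarges supports by at most $|\tau|$ (\cite{Sik}, \cite[Appendix]{CDS}).
\item[(F4)] Let $V_{\sqrt t}$ denote multiplication by $V(\cdot,\sqrt t)$. If
$$\sup_{t>0}\|(I+t\LL)^{-1}V_{\sqrt t}^{1/p}\|_{p\to\infty}<\infty$$
for all large finite $p$, then \eqref{UEL} holds. This hypothesis is satisfied by $\Delta$ \cite[Theorem 2.1 and Section 2]{CDS}.
\end{enumerate}

Our starting point is that \eqref{UEL} implies a mean value inequality.

\begin{Lem}\label{converse}
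Assume \eqref{VD}, \eqref{UE} and \eqref{UEL}. If $\LL u=0$ in a ball $B$ with centre $x$, then $|u(x)|\lesssim\fint_B|u|$. In particular $\Ker_0(\LL)$ and $\Ker_{L^p}(\LL)$, $1\leq p<\infty$, are trivial.
\end{Lem}

\begin{proof}
Write $B=B(x,4r)$, and take $\chi\in C_0^\infty(B)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B(x,3r)$. Then $\chi u$ is in the domain of $\LL$, and
$$\cos(\tau\sqrt\LL)(\chi u)=\chi u-\int_0^\tau(\tau-s)\cos(s\sqrt\LL)\LL(\chi u)\,ds.$$
By (F3), this equals $u$ on $B(x,r)$ when $|\tau|\leq r$. Let $\Phi$ be an even Schwartz function with $\Phi(0)=1$ and $\operatorname{supp}\widehat\Phi\subset[-1,1]$. Then $u=\Phi(r\sqrt\LL)(\chi u)$ on $B(x,r)$.

By \eqref{UEL}, $\|\one_Be^{-t\LL}\|_{2\to\infty}\lesssim(1+r/\sqrt t)^{\nu/2}\mu(B)^{-1/2}$. Integrating in $t$, we get $\|\one_B(I+r^2\LL)^{-m}\|_{2\to\infty}\lesssim\mu(B)^{-1/2}$ for $m>\nu/4$. As $(1+\lambda^2)^{2m}\Phi(\lambda)$ is bounded, duality gives $\|\one_B\Phi(r\sqrt\LL)\one_B\|_{1\to\infty}\lesssim\mu(B)^{-1}$. This proves the inequality. For the last assertion, let $r\to\infty$ and use $\mu(M)=\infty$.
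\end{proof}

The proof of ii)$\Rightarrow$i) goes in the opposite direction, in three steps.
\begin{enumerate}
\item If $\LL u=0$, we apply \eqref{SP2} to the truncated sections $(|u|-l)_+\,u/|u|$. This bounds $\Delta(|u|-l)_+$ from above by a function whose integral is linear in the local mass of $W$.
\item An iteration on the level $l$, in the manner of Kilpel\"ainen and Mal\'y \cite{KM}, yields a mean value inequality. Each scale costs a factor $1+Ca_j$, with $\sum a_j\lesssim k(x,r)$. No $a_j$ has to be small.
\item We apply this inequality on $M\times\R$ and use finite propagation speed, a method which goes back to \cite{CGT}. This gives Theorem \ref{point}. A Doob transform removes $W_1$.
\end{enumerate}
The compactness argument for iv)$\Rightarrow$ii) is adapted from \cite{D1,CDS}.

\subsection{Plan of the paper}

Section \ref{s2} contains the mean value inequality, and Section \ref{s3} the proof of Theorem \ref{point}. Two auxiliary tools are set up in Section \ref{s4}. Theorem \ref{main} and Corollary \ref{hodge} are proved in Section \ref{s5}, and Theorem \ref{para} in Section \ref{s6}. The examples are in Section \ref{s7}.

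\section{Strong subcriticality and mean value inequalities}\label{s2}

In this section and the next, $M$ satisfies \eqref{VD} and \eqref{UE}, and $\LL$ satisfies \eqref{SP}. Constants depend only on those in these three assumptions.

\begin{Thm}\label{MV}
If $\LL u=0$ in $B(x,r)$, then
$$|u(x)|\leq Ce^{Ck(x,r)}\fint_{B(x,r)}|u|.$$
\end{Thm}

We need two lemmas. The first one is scalar.

\begin{Lem}\label{thin}
Let $B$ be a ball of radius $r$. Let $w\geq0$ be Lipschitz and $F\geq0$ be bounded on $B$, with $\Delta w\leq F$ weakly in $B$. If $S\subset\frac12B$ and $\mu(S)\leq\delta\mu(B)$, then
$$\int_Sw\lesssim\delta^{1/\nu}\int_B(w+r^2F).$$
\end{Lem}

\begin{proof}
We may assume $\delta\leq1$. Let $v=(I+r^2\Delta)^{-1}\big(\one_B(w+r^2F)\big)$, a non-negative $C^1$ function. In $B$ we have $(I+r^2\Delta)(w-v)\leq0$, so $(w-v)_+$ is subharmonic by Kato's inequality. Since $(w-v)_+\leq w$, (F2) gives $\int_S(w-v)_+\lesssim\delta\int_Bw$.

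Next, by \eqref{UE} and \eqref{VD}, we have on $B$
$$e^{-t\Delta}\one_S\leq\min\big(1,C\delta(1+r/\sqrt t)^\nu\big)\lesssim\delta^{1/\nu}(1+r/\sqrt t).$$
Hence $(I+r^2\Delta)^{-1}\one_S=\int_0^\infty e^{-s}e^{-sr^2\Delta}\one_S\,ds\lesssim\delta^{1/\nu}$ on $B$. By symmetry of the resolvent, $\int_Sv\lesssim\delta^{1/\nu}\int_B(w+r^2F)$. Adding the two bounds proves the lemma.
\end{proof}

\begin{Lem}\label{mass}
Let $\LL u=0$ near the closure of $B=B(x,r)$, and let $l>0$. Set
$$w=(|u|-l)_+,\qquad A=\fint_Bw,\qquad a=r^2\fint_BW.$$
Then $\Delta w\leq F$ weakly in $B$, for a bounded $F\geq0$ such that
$$r^2\fint_{\frac14B}F\lesssim A+a(l+A).$$
\end{Lem}

\begin{proof}
\underline{Step 1:} an energy inequality. On the open set $O=\{u\neq0\}$ write $u=fe$, where $f=|u|$ and $e$ is a $C^1$ unit section. Put
$$q=|\nabla e|^2+(\RR e,e),\qquad\rho=(\RR_-e,e),$$
and $\rho=0$ outside $O$. Then $q\geq-\rho$ and $0\leq\rho\leq W$. Let $\psi$ be a Lipschitz function with compact support in $O$. Since $(\nabla e,e)=0$, we have
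\begin{equation}\label{polar}
\int\nabla f\cdot\nabla\psi+qf\psi=0,\qquad Q(\psi e)=\int|\nabla\psi|^2+q\psi^2 .
\end{equation}
The first identity is the equation $\LL u=0$ tested against $\psi e$. Take in it $\psi=\zeta\min(w/\varepsilon,1)$, with $0\leq\zeta\in C_0^\infty(B)$, and let $\varepsilon\to0$. We obtain
$$\Delta w\leq F:=\rho\,(w+l)\quad\text{in }B.$$

Now let $\varphi$ be Lipschitz with compact support in $B$ and $0\leq\varphi\leq1$. The choice $\psi=\varphi^2w$ gives
$$\int|\nabla(\varphi w)|^2-w^2|\nabla\varphi|^2+q\varphi^2w(w+l)=0,$$
and therefore
$$Q(\varphi we)\leq\int w^2|\nabla\varphi|^2+l\int\rho\varphi^2w.$$
By approximation, \eqref{SP2} applies to the section $\varphi we$. Thus the left-hand side is at least $\frac\eta2\int|\nabla(\varphi w)|^2+\rho\varphi^2w^2$. Using $lw\leq\frac\eta4w^2+\eta^{-1}l^2$, we arrive at
\begin{equation}\label{energy}
\int|\nabla(\varphi w)|^2+\rho\varphi^2w^2\lesssim\int w^2|\nabla\varphi|^2+l^2\int_BW.
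\end{equation}

\underline{Step 2:} we show that
\begin{equation}\label{RH}
\fint_{\frac12B}w^2\lesssim A^2+l^2a.
\end{equation}
For $g$ Lipschitz and supported in $B$, the spectral theorem gives $\|g\|_2^2\leq t\|\nabla g\|_2^2+\langle e^{-t\Delta}g,g\rangle$. With $t=\varepsilon r^2$ and $0<\varepsilon\leq1$, \eqref{UE} and \eqref{VD} yield the Nash inequality
$$\|g\|_2^2\leq\varepsilon r^2\|\nabla g\|_2^2+C\varepsilon^{-\nu/2}\mu(B)^{-1}\|g\|_1^2.$$
For $i\geq0$ let $s_i=(1-2^{-i-1})r$ and $N_i=\mu(B)^{-1}\int_{B(x,s_i)}w^2$. Take $g=\varphi w$, where $\varphi=1$ on $B(x,s_i)$, $\varphi=0$ outside $B(x,s_{i+1})$ and $|\nabla\varphi|\leq2^{i+2}/r$. By \eqref{energy}, for some $C_1\geq1$,
$$N_i\leq C_1\varepsilon\,(4^iN_{i+1}+l^2a)+C\varepsilon^{-\nu/2}A^2.$$
The choice $\varepsilon=2^{-\nu-1}4^{-i}/C_1$ leads to
$$N_i\leq2^{-\nu-1}N_{i+1}+l^2a+C2^{i\nu}A^2.$$
The sequence $(N_i)$ is bounded, so iteration gives $N_0\lesssim l^2a+A^2$, which is \eqref{RH}.

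\underline{Step 3:} use \eqref{energy} with $\varphi=1$ on $\frac14B$ and $\varphi=0$ outside $\frac12B$. By \eqref{RH}, $r^2\fint_{\frac14B}\rho w^2\lesssim A^2+l^2a$. By the Cauchy--Schwarz inequality and $\rho\leq W$,
$$r^2\fint_{\frac14B}F\lesssim a^{1/2}(A^2+l^2a)^{1/2}+la\lesssim a^{1/2}A+la.$$
Since $a^{1/2}\leq1+a$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MV}]
For $j\geq0$ let $r_j=8^{-j}r/2$, $B_j=B(x,r_j)$ and $a_j=r_j^2\fint_{B_j}W$. By doubling, $a_j\lesssim k(x,2r_j)-k(x,r_j)$, so $\sum_ja_j\lesssim k(x,r)$.

Fix $l_0>0$, and let $\delta\in(0,1)$ be chosen below. Define inductively
$$w_j=(|u|-l_j)_+,\qquad A_j=\fint_{B_j}w_j,\qquad l_{j+1}=l_j+A_j/\delta.$$
The set $S_j=B_{j+1}\cap\{|u|>l_{j+1}\}$ has measure at most $\delta\mu(B_j)$. This is Chebyshev's inequality if $A_j>0$, and $S_j$ is empty if $A_j=0$. Moreover $w_{j+1}\leq w_j\one_{S_j}$ on $B_{j+1}$. Apply Lemma \ref{mass} in $B_j$ at the level $l_j$, and then Lemma \ref{thin} in $\frac14B_j$. We get
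$$A_{j+1}\leq C_2\,\delta^{1/\nu}\big(A_j+a_j(l_j+A_j)\big),$$
with $C_2$ independent of $\delta$. Choose $\delta$ so that $C_2\delta^{1/\nu}\leq\frac12$, and set $X_j=l_j+2A_j/\delta$. Then
$$X_{j+1}\leq l_j+\frac{A_j}\delta+\frac{A_j+a_j(l_j+A_j)}\delta\leq\Big(1+\frac{a_j}\delta\Big)X_j.$$
Consequently,
$$\fint_{B_j}|u|\leq l_j+A_j\leq X_j\leq e^{Ck(x,r)}\Big(l_0+C\fint_{B(x,r)}|u|\Big).$$
Let $j\to\infty$, and then $l_0\to0$.
\end{proof}

\section{Proof of Theorem \ref{point}}\label{s3}

The product $M\times\R$ satisfies \eqref{VD} and \eqref{UE}, and its ball of centre $(x,s)$ and radius $r$ has measure comparable to $rV(x,r)$. On the pull-back of $E$, the operator $\LL-\partial_s^2$ satisfies \eqref{SP} with the same $\eta$, by integration in $s$. Its function $k$ at $((x,s),r)$ is at most $Ck(x,r)$.

Fix $t>0$, and let $r=\sqrt t$ and $T_s=\cosh(s\sqrt\LL)e^{-t\LL}$. For $g\in L^2$, the section $(x,s)\mapsto T_sg(x)$ is annihilated by $\LL-\partial_s^2$. Theorem \ref{MV} at the point $(x,0)$ and the Cauchy--Schwarz inequality give
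\begin{equation}\label{eval}
|e^{-t\LL}g(x)|\leq\Lambda(x)\sup_{|s|\leq r}\|T_sg\|_{L^2(B(x,r))},\qquad\Lambda(x)=\frac{Ce^{Ck(x,r)}}{V(x,r)^{1/2}}.
\end{equation}
Let $v\in E_y$ be a unit vector and take $g=p_t^\LL(\cdot,y)v\in L^2$, so that $e^{-t\LL}g(x)=p_{2t}^\LL(x,y)v$. For $g'\in L^2$ supported in $B(x,r)$, we have $\langle T_sg,g'\rangle=(v,e^{-t\LL}T_sg'(y))$. We estimate this by \eqref{eval} at $y$, and obtain
\begin{equation}\label{twice}
\|p^\LL_{2t}(x,y)\|\leq\Lambda(x)\Lambda(y)\sup_{|s|,|s'|\leq r}\|\one_{B(y,r)}T_{s'}T_s\one_{B(x,r)}\|_{2\to2}.
\end{equation}

The operator $T_{s'}T_s$ is the mean of $\cosh(\sigma\sqrt\LL)e^{-2t\LL}$ over the two values $\sigma=s\pm s'$. With $\gamma(z)=(8\pi t)^{-1/2}e^{-z^2/8t}$, a shift of contour shows that
$$\cosh(\sigma\sqrt\LL)e^{-2t\LL}=\int_\R\operatorname{Re}\gamma(\tau+i\sigma)\cos(\tau\sqrt\LL)\,d\tau.$$
For $|\sigma|\leq2r$ we have $|\gamma(\tau+i\sigma)|\leq e^{1/2}\gamma(\tau)$. By (F3), only $|\tau|\geq d(x,y)-2r$ contributes to the norm in \eqref{twice}. This norm is therefore at most $Ce^{-d^2(x,y)/Ct}$. Finally, $V(x,r)\lesssim(1+d(x,y)/r)^\nu V(y,r)$, and the polynomial factor is absorbed by the Gaussian. Replacing $2t$ by $t$ completes the proof. \qed

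\section{Doob transforms and $\LL$-harmonic sections of finite energy}\label{s4}

Let $h\simeq1$ be smooth. Integration by parts gives
\begin{equation}\label{doob}
Q(h\omega)=\int\Big(|\nabla\omega|^2+\big((\RR+h^{-1}\Delta h)\omega,\omega\big)\Big)h^2,\qquad\omega\in C_0^\infty(E).
\end{equation}
Thus $\LL_h=h^{-1}\LL h$ is the generalised Schr\"odinger operator on $(M,h^2\mu)$ with potential $\RR+h^{-1}\Delta h$. Its heat kernel is $p_t^\LL(x,y)/h(x)h(y)$. Hence $(U\!E_{\LL_h})$ is equivalent to \eqref{UEL}, and $\Ker_0(\LL_h)=h^{-1}\Ker_0(\LL)$.

The next lemma is a variant of the arguments in \cite[Sections 3 and 4]{CDS}. It does not require non-parabolicity.

\begin{Lem}\label{fred}
Let $\WW$ be a bounded, compactly supported field of non-negative symmetric endomorphisms. Let $\HH=\LL+\WW$, with quadratic form $Q_\HH$. Assume that, for some non-empty open set $\Omega$,
\begin{equation}\label{coer}
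\langle\RR_-\omega,\omega\rangle+\int_\Omega|\omega|^2\lesssim Q_\HH(\omega),\qquad\omega\in C_0^\infty(E).
\end{equation}
Then the completion $H_0^1$ of $C_0^\infty(E)$ for $Q_\HH$ embeds in $W^{1,2}_{loc}$, and the space $\NN=\{n\in H_0^1:\LL n=0\}$ has finite dimension. If $\Pi$ is the orthogonal projection of $H_0^1$ onto $\NN$, then
\begin{equation}\label{gap}
Q_\HH(\omega-\Pi\omega)\lesssim Q(\omega),\qquad\omega\in C_0^\infty(E).
\end{equation}
Moreover, every $n\in\NN$ is the $L^2_{loc}$ limit of $(\HH+\lambda)^{-1}\WW n$ as $\lambda\to0^+$.
\end{Lem}

\begin{proof}
By \eqref{coer},
$$Q_\HH(\omega)\simeq\|\nabla\omega\|_2^2+\langle(\RR_++\WW)\omega,\omega\rangle+\int_\Omega|\omega|^2.$$
The embedding follows from $|\nabla|\omega||\leq|\nabla\omega|$ and the Poincar\'e inequality on smooth bounded domains. Define $T$ on $H_0^1$ by $Q_\HH(T\omega,\omega')=\langle\WW\omega,\omega'\rangle$. It is self-adjoint, and compact by Rellich's theorem. Since $Q(\omega)=Q_\HH((I-T)\omega,\omega)\geq0$, we have $T\leq I$. As $\NN=\Ker(I-T)$, this proves that $\dim\NN<\infty$ and that \eqref{gap} holds.

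Let $n\in\NN$ and $n_\lambda=(\HH+\lambda)^{-1}\WW n\in H_0^1$. We have $Q_\HH(n_\lambda)\leq\langle\WW n,n_\lambda\rangle=Q_\HH(n,n_\lambda)$, so $(n_\lambda)$ is bounded in $H_0^1$. For $\omega\in C_0^\infty(E)$, $Q_\HH(n-n_\lambda,\omega)=\lambda\langle n_\lambda,\omega\rangle\to0$. Hence $n_\lambda\to n$ weakly in $H_0^1$, and strongly in $L^2_{loc}$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{hodge}}\label{s5}

We work under the assumptions of Theorem \ref{main}, and start with two observations.

First, let $K$ be compact and $\nu<p<\infty$. If $B(x,s)$ meets $K$, then $V(x,s)\geq c_Ks^\nu$ for $s\leq1$, and $V(x,s)\geq c_KV(x_0,s)$ for $s\geq1$. Using H\"older's inequality for $s\leq1$ and non-parabolicity for $s\geq1$, we get for $g$ supported in $K$
\begin{equation}\label{loc}
\|\Gamma|g|\|_\infty=\sup_x\int_0^\infty\Big(\fint_{B(x,s)}|g|\Big)s\,ds\leq C_K\|g\|_p.
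\end{equation}
It follows that $W_1$ may be taken smooth in \eqref{Ks}. Indeed, split $W_1$ by a locally finite partition of unity and mollify each piece. By \eqref{loc}, this produces a smooth $W_1'\geq0$ with $\|\Gamma|W_1-W_1'|\|_\infty$ as small as we wish. Since $G\lesssim\Gamma$, the pair $W_1'$, $W_2+|W_1-W_1'|$ still satisfies \eqref{Ks}. From now on $W_1$ is smooth, and $\theta=\|GW_1\|_\infty<1$.

Second, let $\mathcal A$ be a non-negative generalised Schr\"odinger operator such that $\|(\mathcal A+\lambda)^{-1}(x,y)\|\leq J(x,y)$ for all $\lambda>0$. For $U\geq0$ bounded with compact support, Schur's test on $L^2(U\mu)$ gives $\|U^{1/2}(\mathcal A+\lambda)^{-1}U^{1/2}\|_{2\to2}\leq\|JU\|_\infty$. Letting $\lambda\to0$, we find
\begin{equation}\label{schur}
\int U|\omega|^2\leq\|JU\|_\infty\langle\mathcal A\omega,\omega\rangle,\qquad\omega\in C_0^\infty.
\end{equation}
This extends to all $U\geq0$ by monotone convergence. Taking $\mathcal A=\Delta$ and $J=G$, and using Kato's inequality, we obtain for $\omega\in C_0^\infty(E)$
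\begin{equation}\label{form}
\int W_1|\omega|^2\leq\theta\|\nabla\omega\|_2^2,\qquad\int W|\omega|^2\lesssim\|\nabla\omega\|_2^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
ii)$\Rightarrow$i). The equation $h=1+G(W_1h)$ is solved by a Neumann series, and $1\leq h\leq(1-\theta)^{-1}$. Since $\Delta h=W_1h$, the function $h$ is smooth. The potential of $\LL_h$ is $\RR+W_1$, and
$$(\RR+W_1)_-\leq\RR_-,\qquad\|(\RR+W_1)_-\|=(W-W_1)_+\leq W_2.$$
The first inequality and ii) give $\int((\RR+W_1)_-\omega,\omega)h^2\lesssim Q(h\omega)$, so $\LL_h$ is strongly subcritical by \eqref{doob}. By the second one, the function $k$ associated with $\LL_h$ is bounded by $C\|\Gamma W_2\|_\infty$. Now (F1) and Theorem \ref{point} yield $(U\!E_{\LL_h})$, hence \eqref{UEL}.

i)$\Rightarrow$iii). By \eqref{UEL}, we may use \eqref{schur} with $\mathcal A=\LL$ and $J=C\Gamma$. Thus $\int W_2|\omega|^2\lesssim Q(\omega)$. By \eqref{form},
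$$(1-\theta)\|\nabla\omega\|_2^2\leq Q(\omega)+\int W_2|\omega|^2\lesssim Q(\omega).$$

iii)$\Rightarrow$ii). By \eqref{form}, $\langle\RR_-\omega,\omega\rangle\lesssim\|\nabla\omega\|_2^2\lesssim Q(\omega)$.

So i), ii) and iii) are equivalent. By Lemma \ref{converse} they imply iv), with either choice of kernel.

iv)$\Rightarrow$ii). Suppose that \eqref{SP} holds outside the compact set $K$. Take smooth functions with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ near $K$ and $\chi_1$ is supported in a non-empty bounded open set $\Omega$. The localisation identity
$$Q(\chi_1\omega)+Q(\chi_2\omega)=Q(\omega)+\int(|\nabla\chi_1|^2+|\nabla\chi_2|^2)|\omega|^2$$
and the non-negativity of $Q$ give
$$\langle\RR_-\omega,\omega\rangle\lesssim\int_\Omega|\omega|^2+Q(\chi_2\omega)\lesssim\int_\Omega|\omega|^2+Q(\omega).$$
Thus \eqref{coer} holds for $\HH=\LL+\one_\Omega$. Since $(\RR+\one_\Omega)_-\leq\RR_-$, the operator $\HH$ is strongly subcritical and satisfies \eqref{Ks}. By the first implication, $(U\!E_\HH)$ holds.

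Let $n\in\NN$. By Lemma \ref{fred}, $|n|\lesssim\Gamma(\one_\Omega|n|)$. Hence, by doubling, for $x$ outside a large ball,
$$|n(x)|\leq C_n\int_1^\infty\one_{B(x_0,s)}(x)\,\frac{s\,ds}{V(x_0,s)}.$$
The right-hand side tends to zero at infinity. Under \eqref{Vp} it belongs to $L^p$, by Minkowski's inequality. Either form of iv) therefore gives $\NN=\{0\}$. By \eqref{coer} and \eqref{gap}, $\langle\RR_-\omega,\omega\rangle\lesssim Q(\omega)$, which is ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{hodge}]
Under \eqref{VD} and \eqref{UE}, the estimate $(\vec{U\!E})$ implies $(LY)$, hence $(P)$, as well as the boundedness of $d\Delta^{-1/2}$ on $L^p$ for $1<p<\infty$ (see \cite{CD,ACDH} and \cite[Section 1.2]{CDS}). With Theorem \ref{main}, this gives the second assertion. Each side of the equivalence in the first assertion implies $(LY)$. Green boundedness then gives \eqref{Ks}, and the equivalence is that of i) and iii).
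\end{proof}

\section{Proof of Theorem \ref{para}}\label{s6}

Fix a smooth, bounded, connected open set $\Omega$ containing the compact set in \eqref{Kh}. For $\lambda>0$ let
$$c(\lambda)=\inf_{\varphi\in W^{1,2}(M)}\Big(\|\nabla\varphi\|_2^2+\lambda\|\varphi\|_2^2+\int_\Omega(1-\varphi)^2\Big)\in(0,\mu(\Omega)].$$
With $P=\Delta+\one_\Omega$, the infimum is attained at $\varphi_\lambda=(P+\lambda)^{-1}\one_\Omega$. Truncation shows that $0\leq\varphi_\lambda\leq1$, and the equation for $\varphi_\lambda$ gives
\begin{equation}\label{phi}
\varphi_\lambda=(\Delta+\lambda)^{-1}\big(\one_\Omega(1-\varphi_\lambda)\big),\qquad c(\lambda)=\int_\Omega(1-\varphi_\lambda).
\end{equation}
Both parts of the theorem will follow from the inequality
\begin{equation}\label{C}
c(\lambda)\int_\Omega|\omega|^2\lesssim Q(\omega)+\lambda\|\omega\|_2^2,\qquad\lambda>0,\ \omega\in C_0^\infty(E).
\end{equation}
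Replacing $\mu$ by $h^2\mu$ changes $c(\lambda)$ by a bounded factor, so \eqref{C} holds for $\LL$ if and only if it holds for $\LL_h$. By \eqref{Kh}, the potential of $\LL_h$ is non-negative outside $\Omega$.

\begin{Pro}\label{resolvent}
Under \eqref{VD}, \eqref{UE} and \eqref{Kh}, the inequality \eqref{C} implies \eqref{UEL}.
\end{Pro}

\begin{proof}
Passing to $\LL_h$, we may assume that $\RR_-=0$ outside $\Omega$. Set
\begin{equation}\label{defH}
\WW=\RR_-+\one_\Omega,\qquad\HH=\LL+\WW=\nabla^*\nabla+\RR_++\one_\Omega.
\end{equation}
By domination, $|(\HH+\lambda)^{-1}g|\leq(P+\lambda)^{-1}|g|\leq(\Delta+\lambda)^{-1}|g|$. All constants below are independent of $\lambda$.

\underline{Step 1:} for $\varepsilon>0$ and bounded $f\geq0$ vanishing outside $\Omega$,
\begin{equation}\label{ehr}
\|(P+\lambda)^{-1}f\|_\infty\leq\varepsilon\|f\|_\infty+C_\varepsilon\|f\|_1.
\end{equation}
The left-hand side decreases with $\lambda$, so assume $\lambda\leq1$. The function $v=(P+\lambda)^{-1}f$ satisfies $0\leq v\leq\|f\|_\infty\varphi_\lambda\leq\|f\|_\infty$, and hence $|\Delta v|\leq2\|f\|_\infty$. By elliptic regularity, $\|v\|_{C^1(\overline\Omega)}\lesssim\|f\|_\infty$. Also, $\int_\Omega v=\int f\varphi_\lambda\leq\|f\|_1$. Interpolation between $C^1(\overline\Omega)$ and $L^1(\Omega)$ bounds $\sup_\Omega v$ as in \eqref{ehr}. Testing the equation against $(v-\sup_\Omega v)_+$ shows that $v\leq\sup_\Omega v$ on $M$.

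\underline{Step 2:} let $g$ be a bounded section with compact support. Put $z=(\LL+\lambda)^{-1}g$ and $\psi=(\HH+\lambda)^{-1}g$. The section $z$ is locally bounded by elliptic regularity, and $z=\psi+(\HH+\lambda)^{-1}\WW z$. By \eqref{ehr} with $\varepsilon$ small, $z$ is bounded and
\begin{equation}\label{apriori}
\|z\|_\infty\lesssim\|\psi\|_\infty+\int_\Omega|z|.
\end{equation}
Let $S_\lambda=\one_\Omega(\LL+\lambda)^{-1}\one_\Omega$. By \eqref{C}, $\|S_\lambda\|_{2\to2}\lesssim c(\lambda)^{-1}$. If $|g|\leq\one_\Omega$, we thus have $\int_\Omega|z|\lesssim c(\lambda)^{-1}$, while $|\psi|\leq\varphi_\lambda\leq1$. By \eqref{apriori} and duality,
$$\|S_\lambda\|_{1\to1}=\|S_\lambda\|_{\infty\to\infty}\lesssim c(\lambda)^{-1}.$$

\underline{Step 3:} for a general $g$ as in Step 2, let $m=\|(\Delta+\lambda)^{-1}|g|\|_\infty$. Then $\|\psi\|_\infty\leq m$, and by \eqref{phi}
$$\int_\Omega|\psi|\leq\int\varphi_\lambda|g|=\int_\Omega(1-\varphi_\lambda)\,(\Delta+\lambda)^{-1}|g|\leq c(\lambda)\,m.$$
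On $\Omega$ we have $z=\psi+S_\lambda\WW\psi$, so $\int_\Omega|z|\lesssim m$. Now \eqref{apriori} gives
$$\|(\LL+\lambda)^{-1}g\|_\infty\lesssim\|(\Delta+\lambda)^{-1}|g|\|_\infty.$$
By density, the hypothesis of (F4) passes from $\Delta$ to $\LL$, and \eqref{UEL} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{para}]
i) Let $f=|\omega|$ and $f_\Omega=\fint_\Omega f$, which we may assume positive. Taking $\varphi=f/f_\Omega$ in the definition of $c(\lambda)$ gives
$$c(\lambda)f_\Omega^2\leq\|\nabla f\|_2^2+\lambda\|f\|_2^2+\int_\Omega(f-f_\Omega)^2.$$
By the Poincar\'e inequality on $\Omega$ and $c(\lambda)\leq\mu(\Omega)$, we deduce $c(\lambda)\int_\Omega f^2\lesssim\|\nabla f\|_2^2+\lambda\|f\|_2^2$. Kato's inequality and \eqref{SP2} now give \eqref{C}, and Proposition \ref{resolvent} applies.

ii) Necessity follows from Lemma \ref{converse}. Assume that $\Ker_0(\LL)=\{0\}$; we have to prove \eqref{C}. Passing to $\LL_h$ preserves all the hypotheses, so we may assume that $\RR_-=0$ outside $\Omega$. Lemma \ref{fred} applies to the operator $\HH$ in \eqref{defH}. Each $n\in\NN$ is bounded, because $|(\HH+\lambda)^{-1}\WW n|\leq\|\WW n\|_\infty\varphi_\lambda$. By assumption,
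$$\|n\|_*=\limsup_{x\to\infty}|n(x)|$$
is a norm on $\NN$. As $\dim\NN<\infty$, we have $\|n\|_*^2\simeq Q_\HH(n)$.

Let $\overline\Omega\subset B(x_0,R_0)$ and $R\geq2R_0$. Let $x_R$ be a point where $|n|$ is largest on the sphere $\{d(x_0,\cdot)=R\}$. By Kato's inequality, $|n|$ is subharmonic outside $\overline\Omega$. Hence $(|n|-|n(x_R)|)_+\one_{M\setminus B(x_0,R)}$ is bounded and subharmonic on $M$. By parabolicity it is constant, thus zero, and so $\|n\|_*\leq|n(x_R)|$. Applying (F2) in $B(x_R,R/2)$, we get
\begin{equation}\label{low}
Q_\HH(n)^{1/2}\lesssim\fint_{B(x_0,2R)}|n|,\qquad n\in\NN,\ R\geq2R_0.
\end{equation}

For $\lambda\geq(2R_0)^{-2}$, the inequality \eqref{C} is obvious. Otherwise let $R=\lambda^{-1/2}$. By $(LY)$, the kernel of $\lambda(\Delta+\lambda)^{-1}$ is $\gtrsim V(x_0,2R)^{-1}$ on $B(x_0,2R)\times B(x_0,2R)$. By \eqref{phi}, $\lambda\varphi_\lambda\gtrsim c(\lambda)/V(x_0,2R)$ on $B(x_0,2R)$. With \eqref{low}, this gives
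\begin{equation}\label{low2}
c(\lambda)\,Q_\HH(n)^{1/2}\lesssim\lambda\int\varphi_\lambda|n|.
\end{equation}
On the other hand, for $\xi\in C_0^\infty(E)$,
$$\lambda\int\varphi_\lambda|\xi|=\int_\Omega(1-\varphi_\lambda)|\xi|-\int\nabla\varphi_\lambda\cdot\nabla|\xi|\leq c(\lambda)^{1/2}Q_\HH(\xi)^{1/2}.$$
The resulting inequality extends to $\xi\in H_0^1$ by Fatou's lemma.

Let $\omega\in C_0^\infty(E)$, $n=\Pi\omega$ and $\xi=\omega-n$. Insert $|n|\leq|\xi|+|\omega|$ in \eqref{low2}, and use $\lambda\|\varphi_\lambda\|_2^2\leq c(\lambda)$. We find
$$c(\lambda)Q_\HH(n)\lesssim Q_\HH(\xi)+\lambda\|\omega\|_2^2.$$
Finally, $\int_\Omega|\omega|^2\leq Q_\HH(\omega)=Q_\HH(n)+Q_\HH(\xi)$, and $Q_\HH(\xi)\lesssim Q(\omega)$ by \eqref{gap}. Since $c(\lambda)\leq\mu(\Omega)$, this proves \eqref{C}.
\end{proof}

\section{Examples}\label{s7}

In $\R^3$, let $y_j=(4^j,0,0)$ for $j\geq1$, and $U=\sum_j\one_{B(y_j,1)}$. The Newtonian potential of $U$ is bounded, since it is at most $C\sum_j(1+|x-y_j|)^{-1}$.

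\begin{Pro}\label{ex1}
There is a bounded smooth function $f$ on $\R^3$ such that, for $d\mu=e^fdx$, the Hodge Laplacian on $1$-forms satisfies \eqref{Ks} and $(\vec{U\!E})$, while the form of $\Delta-\|(\Ric_\mu)_-\|$ takes negative values on functions supported outside any given compact set. In particular \eqref{K} fails.
\end{Pro}

\begin{proof}
Take $\chi\in C_0^\infty(B(0,1))$ with $0\leq\chi\leq1$ and $\chi=1$ on $B(0,\frac12)$. For a large $N$, let
$$f_0(x)=N^{-3/2}\chi(x)\sin(Nx_1),\qquad f=\sum_jf_0(\cdot-y_j).$$
As $|f|\leq1$, $(LY)$ holds. Also $W\lesssim N^{1/2}U$, so \eqref{Ks} holds.

With respect to Lebesgue measure, $\|\nabla\omega\|_2^2=\|d\omega\|_2^2+\|d^*\omega\|_2^2$. Moreover $d_\mu^*=d^*-\iota_{\nabla f}$, and by \eqref{schur}
$$\|\iota_{\nabla f}\omega\|_2^2\lesssim N^{-1}\int U|\omega|^2dx\lesssim N^{-1}\|\nabla\omega\|_2^2.$$
For large $N$ this gives \eqref{Ga}, hence $(\vec{U\!E})$ by Theorem \ref{main}.

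On the other hand, $W(y_j+x)=N^{1/2}(\sin Nx_1)_-$ for $|x|<\frac12$. Fix a non-zero $\varphi\in C_0^\infty(B(0,\frac12))$ and let $\varphi_j=\varphi(\cdot-y_j)$. For large $N$ we have $\int W\varphi_j^2\gtrsim N^{1/2}$ and $\|\nabla\varphi_j\|_2^2\lesssim1$, uniformly in $j$. So the form is negative on every $\varphi_j$. By \eqref{schur}, this excludes \eqref{K}.
\end{proof}

\begin{Pro}\label{ex2}
On $\R^3$ there is a non-negative scalar operator $\LL=\Delta-W$, with $W\geq0$ Green bounded, such that $\Ker_0(\LL)=\{0\}$ and \eqref{UEL} fails.
\end{Pro}

\begin{proof}
Let $v>0$ be smooth and superharmonic, with $v(x)=1/|x|$ for $|x|\geq1$. Set $u=1+\sum_jj\,v(\cdot-y_j)$ and $W=\Delta u/u$. Then $0\leq W\lesssim U$. The operator $\LL$ is non-negative, because $u$ is a positive solution. If $n\in\Ker_0(\LL)$, then $n/u$ is harmonic for the measure $u^2dx$ and tends to zero, so $n=0$ by the maximum principle.

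Fix $j$. The mean of $v(\cdot-y_i)$ over $B(y_j,R)$ is at most $v(y_j-y_i)$, and tends to zero as $R\to\infty$. By dominated convergence, $\fint_{B(y_j,R)}u\to1$. Since $u(y_j)\geq jv(0)$, the mean value inequality of Lemma \ref{converse} fails.
\end{proof}

We end with the counterexample announced in Remark \ref{question}.

\begin{Pro}\label{ex3}
On $\R^2$ there is a strongly subcritical scalar operator $\LL=\Delta+\RR$, with $\RR$ bounded and tending to zero at infinity, such that $\Ker_{L^p}(\LL)=\{0\}$ for $2\leq p<\infty$ and \eqref{UEL} fails.
\end{Pro}

\begin{proof}
Take disjoint discs $D_j=B(z_j,R_j)$, $j\geq2$, with $R_j=e^{2j}$. On $D_j$ put $r=|x-z_j|$ and $s=\log(R_j/r)$. Define
$$\RR=4R_j^{-2}\quad\text{if }0<s<1,\qquad\RR=-\frac1{16r^2s^2}\quad\text{if }1<s<j,$$
and $\RR=0$ elsewhere. Then $|\RR|\lesssim e^{-2j}$ on $D_j$.

Let $\chi_j$ equal $1$ on $\{s\geq1\}$ and vanish outside $D_j$, with $0\leq\chi_j\leq1$ and $|\nabla\chi_j|\leq2/R_j$. Hardy's inequality in the variable $s$ gives, for $\varphi\in C_0^\infty(\R^2)$,
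$$\int_{D_j}\RR_-\varphi^2\leq\frac14\int|\nabla(\chi_j\varphi)|^2\leq\frac12\int_{D_j}|\nabla\varphi|^2+\RR_+\varphi^2.$$
Summing over $j$ gives \eqref{SP} with $\eta=\frac12$.

Let $u\in\Ker_{L^p}(\LL)$ with $2\leq p<\infty$. Let $\zeta_R$ be a standard cut-off between $B(0,R)$ and $B(0,2R)$. By \eqref{SP2} and H\"older's inequality,
$$\|\nabla(\zeta_Ru)\|_2^2\lesssim Q(\zeta_Ru)=\int|\nabla\zeta_R|^2u^2\lesssim R^{-4/p}\|u\|_p^2.$$
Thus $u$ is constant, hence zero.

Finally, let $\alpha_\pm=\frac12\pm\frac{\sqrt3}4$ be the roots of $\alpha(\alpha-1)+\frac1{16}=0$. On the disc $\{s>1\}\subset D_j$, define $u_j=1$ for $s\geq j$, and
$$u_j=\frac{\alpha_+(s/j)^{\alpha_-}-\alpha_-(s/j)^{\alpha_+}}{\alpha_+-\alpha_-}\qquad\text{for }1<s<j.$$
This function is $C^1$ and solves $\LL u_j=0$. Its value at the centre is $1$. Since $|u_j|\lesssim(s/j)^{\alpha_-}$, the mean of $|u_j|$ over the disc is $O(j^{-\alpha_-})$. By Lemma \ref{converse}, \eqref{UEL} cannot hold.
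\end{proof}

\end{document}
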